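\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{A fractional relaxation of the Bordeaux Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $(a:b)$-colorable if its vertices can be given $b$-element subsets of $\{1,\ldots,a\}$ so that adjacent vertices get disjoint sets. Its fractional chromatic number is the infimum of $a/b$ over all such pairs. Let $\B$ be the family of planar graphs with no $5$-cycle and no two intersecting triangles. The Bordeaux Conjecture of Borodin and Raspaud (2003) says that all graphs in $\B$ are $3$-colorable. We show that they have fractional chromatic number at most $3+\frac1{13}$. If every vertex on a triangle has degree at most $4$, we obtain the conjectured bound $3$, which is best possible.
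\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. Deciding whether a planar graph is $3$-colorable is NP-complete~\cite{GJS}, but by Gr\"otzsch's theorem~\cite{G59} the answer is yes whenever there is no triangle. Much of the later work asks what must be forbidden once triangles are allowed. For forty years the central question was the following.

\begin{conj}[Steinberg, see \cite{S93}]\label{con1}
A planar graph with no cycle of length $4$ or $5$ is $3$-colorable.
\end{conj}

Borodin, Glebov, Raspaud and Salavatipour~\cite{BGRS} proved that it is enough to forbid the lengths $4$ to $7$. In another direction, Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} solved a problem of Havel by showing that it is enough to keep the triangles very far apart. Two triangles are \emph{intersecting} if they share a vertex, and \emph{adjacent} if they share an edge. Borodin and Raspaud proposed that, in the absence of $5$-cycles, the triangles need only be disjoint.

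\begin{conj}[Bordeaux Conjecture, \cite{BR03}]\label{con2}
A planar graph with no $5$-cycle and no two intersecting triangles is $3$-colorable.
\end{conj}

We write $\B$ for the family of graphs in Conjecture~\ref{con2}. The Strong Bordeaux Conjecture made the same claim with ``adjacent'' in place of ``intersecting''. Cohen-Addad, Hebdige, Kr\'al', Li and Salgado~\cite{CHKLS} refuted both the strong version and Conjecture~\ref{con1}. Their example has intersecting triangles, so Conjecture~\ref{con2} survives. It is known to hold when any two triangles are at distance at least $4$~\cite{BR03}, at least $3$~\cite{BG04,X07}, and at least $2$~\cite{BG11}. Its list version is false~\cite{MRW}.

These conjectures have been relaxed in two ways. The first lets the $i$-th color class induce a graph of maximum degree at most $c_i$, which gives a $(c_1,c_2,c_3)$-coloring. Liu, Li and Yu~\cite{LLY} showed that graphs in $\B$ are $(2,0,0)$-colorable. Planar graphs without $5$-cycles and adjacent triangles are $(1,1,1)$-colorable by Xu~\cite{X09}, and $(1,1,0)$-colorable by Huang, Li and Yu~\cite{HLY}.

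The second way keeps the color classes independent and bounds the fractional chromatic number $\chi_f$, the infimum of $a/b$ over all $(a:b)$-colorings. For the graphs of Conjecture~\ref{con1}, Dvo\v{r}\'ak and Hu~\cite{DH} proved $\chi_f\le 11/3$ and observed that the true bound might be $3$. Their bound has since been lowered to $7/2$; see Xu and Zhu~\cite{XZ} and the references there. These results need $4$-cycles to be absent, and we know of no published bound below $4$ for the whole of $\B$. We come within $1/13$ of the value predicted by Conjecture~\ref{con2}.

\begin{thm}\label{main1}
Every graph $G\in\B$ satisfies $\chi_f(G)\le 40/13$.
\end{thm}

The excess over $3$ comes only from triangles that contain a vertex of degree at least $5$.

\begin{thm}\label{main2}
If $G\in\B$ and every vertex on a triangle of $G$ has degree at most $4$, then $\chi_f(G)\le 3$.
\end{thm}

In particular, the fractional form of the Bordeaux Conjecture holds for graphs of maximum degree $4$. Theorem~\ref{main2} is tight for every graph that has a triangle. We do not prove Conjecture~\ref{con2} itself, and we have not been able to remove the degree condition from Theorem~\ref{main2}.

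Both theorems follow from a stronger statement. An \emph{odd cycle transversal} of $G$ is a set $X$ of vertices such that $G-X$ is bipartite. A \emph{clique cutset} is a clique, possibly empty, whose deletion leaves a disconnected graph. Call a triangle \emph{light} if all its vertices have degree at most $4$, and \emph{heavy} otherwise. For $G\in\B$, let $V_0$, $V_1$ and $V_2$ be the sets of vertices that lie on no triangle, on a light triangle and on a heavy triangle, respectively.

\begin{thm}\label{main}
Let $G\in\B$ have no clique cutset, and let $w$ assign nonnegative weights to its vertices. Then $G$ has an odd cycle transversal $X$ with
\[
w(X)\le \tfrac15\,w(V_0)+\tfrac13\,w(V_1)+\tfrac7{20}\,w(V_2).
\]
\end{thm}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2} from Theorem~\ref{main}]
The hypotheses of both theorems pass to induced subgraphs. If two graphs meet in a clique, then $(a:b)$-colorings of them can be made to agree on it by permuting colors. So we may assume that $G$ has no clique cutset. By linear programming duality (see~\cite{SU}), $\chi_f(G)\le r$ if for every nonnegative $w$ some independent set has weight at least $w(V(G))/r$. Take $X$ from Theorem~\ref{main}. The heavier side of a bipartition of $G-X$ has weight at least $\frac12(w(V(G))-w(X))$. This is at least $\frac{13}{40}w(V(G))$ in general, and at least $\frac13 w(V(G))$ when $V_2=\emptyset$.
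\end{proof}

The proof of Theorem~\ref{main} uses $T$-joins. Hadlock~\cite{Had} related them to edge sets meeting all odd cycles of a plane graph. The vertex version, with $T$-joins in the vertex--face incidence graph, was developed by Fiorini, Hardy, Reed and Vetta~\cite{FHRV}; see also~\cite{KSS}. Faria, Klein and Stehl\'{\i}k~\cite{FKS} used laminar packings of $T$-cuts to find large independent sets in fullerene graphs. Our task is to bound such a packing when the weights are arbitrary and triangles are present. We do so with a bipolar orientation, chosen to fit the packing, of the graph obtained by contracting the triangles.

For a plane graph $G$, we write $F(G)$ for its set of faces. A face is \emph{odd} if its boundary has odd length. A family of sets is \emph{laminar} if any two members are disjoint or nested. A family of cycles in a plane graph is laminar if their interiors are. For a set $U$ of vertices, $\delta(U)$ denotes the set of edges with exactly one end in $U$.

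Section~2 contains the lemmas about the contracted graph. In Section~3 we finish the proof of Theorem~\ref{main} by a charging procedure.

\section{Structural lemmas}

Let $G$ and $w$ be as in Theorem~\ref{main}, and fix a plane embedding of $G$. If $G$ has at most three vertices, then it is complete and the theorem is obvious. So assume that $G$ has at least four vertices. As there is no clique cutset, we have the following.

\begin{prop}\label{pr21}
The graph $G$ is $2$-connected, every triangle bounds a face, and every vertex on a triangle has degree at least $3$.
\end{prop}

We identify a triangle with the face it bounds, and call its vertices \emph{corners} and its edges \emph{sides}. An edge on no triangle is a \emph{link}. Let $Q$ be the plane graph obtained from $G$ by contracting each triangle to a single vertex. We call the vertices of $Q$ \emph{nodes}. The edges of $Q$ are the links, and its faces are the non-triangular faces of $G$. Around the node of a triangle, the links at any one corner are consecutive. A cycle of $Q$ \emph{turns} at the node of a triangle if its two links there end at different corners.

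\begin{Lemma}\label{le22}
The graph $Q$ is simple and $2$-connected. If a cycle of $Q$ has $n$ links and $t$ turns, then $n+t\ge4$ and $n+t\ne5$. If moreover $t\ge1$, then $n+t\ge6$.
\end{Lemma}

\begin{proof}
Clearly $Q$ has no loop. Take a cycle of $Q$, allowing $n=2$ for the moment. Inserting one side at each turn gives a cycle of $G$ of length $n+t$. It contains a link, so it is not a triangle. Hence $n+t\ge4$ and $n+t\ne5$. If $t\ge1$, we can replace one inserted side by the other two sides of its triangle, and this gives a cycle of length $n+t+1$. So $n+t\ne4$ in that case. Since $t\le n$, it follows that $n\ne2$, and $Q$ is simple.

If $G$ has no triangle, then $Q=G$. Otherwise $Q$ has a node of degree at least $3$, and so has at least four nodes. Deleting a node of $Q$ corresponds to deleting a clique of $G$, so it leaves $Q$ connected.
\end{proof}

An orientation of a $2$-connected plane graph is \emph{bipolar} if it is acyclic and has exactly one source and one sink, both on the outer face. We use two standard properties of such orientations.

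\begin{Lemma}[Rosenstiehl--Tarjan \cite{RT}; Tamassia--Tollis \cite{TT}]\label{le23}
In a bipolar orientation of a $2$-connected plane graph,
\begin{enumerate}[(1)]
\item the boundary of each face consists of two directed paths with the same start and the same end;
\item the incoming edges at each vertex are consecutive around it.
\end{enumerate}
\end{Lemma}

The first property can be imposed on any laminar family of cycles.

\begin{Lemma}\label{le24}
Let $\C$ be a laminar family of cycles of $Q$. Then $Q$ has a bipolar orientation in which every member of $\C$ consists of two directed paths with the same start and the same end.
\end{Lemma}

\begin{proof}
The \emph{depth} of $C\in\C$ is the number of members of $\C$, including $C$, whose interiors contain that of $C$. Cycles of equal depth have disjoint interiors. Let $H_0$ be the outer cycle of $Q$. For $i\ge1$, obtain $H_i$ from $Q$ by deleting everything strictly inside the cycles of depth $i$. Then $H_0\subseteq H_1\subseteq\cdots$, and $H_i=Q$ for large $i$. Every face of $H_i$ is bounded by a cycle, so $H_i$ is $2$-connected. Each cycle of depth $i$ bounds a face of $H_i$.

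We label the nodes with distinct real numbers. Label $H_0$ increasingly along a spanning path. Each $H_{i+1}$ is built from $H_i$ by adding ears one at a time. When an ear is added, give its inner nodes new labels that increase from its lower end to its higher end. Finally, orient every link toward its higher end.

In each $H_i$, every node other than the two ends of the first path has a lower neighbor and a higher neighbor. So the orientation is bipolar on each $H_i$, and Lemma~\ref{le23}(1) applies to the cycles of depth $i$.
\end{proof}

The objects that arise in Section~3 are closed curves that may visit a node more than once. To describe them, thicken $Q$. Replace each node $x$ by a disc $D_x$ that contains the corresponding vertex or triangle of $G$, and replace each link by a narrow band. The arcs of the boundary of $D_x$ between consecutive bands are the \emph{angles} at $x$.

A \emph{$Q$-curve} is a simple closed curve in this thickening that uses at least one band, runs through bands only lengthwise, and uses no band twice. It meets the discs in arcs, which we call \emph{passes}. Each pass joins two different bands. A pass is a \emph{turn} if it lies in the disc of a triangle and its two links end at different corners. For a $Q$-curve $\gamma$, let $n(\gamma)$ be the number of bands it uses and $t(\gamma)$ the number of its turns.

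A \emph{marking} selects two different angles at each node. Given a marking, let $m(\gamma)$ be the number of passes of $\gamma$ that separate the two marked angles of their disc, and put
\[
h(\gamma)=m(\gamma)+t(\gamma).
\]
The next lemma is the main step of the proof.

\begin{Lemma}\label{le25}
For every finite family $\Gamma$ of pairwise disjoint $Q$-curves, there is a marking such that each $\gamma\in\Gamma$ satisfies the following.
\begin{enumerate}[(1)]
\item $h(\gamma)\ge2$.
\item If $t(\gamma)\ge1$, then $h(\gamma)\ge4$.
\item If $n(\gamma)+t(\gamma)$ is odd, then $h(\gamma)\ge5$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on $\sum_{\gamma\in\Gamma}(n(\gamma)-1)$.

Suppose first that no curve has two passes in one disc. Then each curve follows a cycle of $Q$. These cycles form a laminar family, because the curves are disjoint. Orient $Q$ as in Lemma~\ref{le24}. At the source and the sink, mark any two angles. At every other node, Lemma~\ref{le23}(2) gives exactly two angles that lie between an incoming and an outgoing link; mark these. A pass joining an incoming link to an outgoing link separates the marked angles. Hence $m(\gamma)\ge n(\gamma)-2$, and so $h(\gamma)\ge n(\gamma)+t(\gamma)-2$. Now (1)--(3) follow from Lemma~\ref{le22}.

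Otherwise, choose two passes $\alpha,\beta$ of one curve $\gamma$ in one disc $D$, so that as few passes as possible separate them in $D$. Join $\alpha$ to $\beta$ by an arc $\lambda$ in $D$ that crosses each separating pass once and meets no other pass in its interior. By our choice, $\lambda$ crosses no pass of $\gamma$, and it crosses every other curve at most once. Together with an arc of $\gamma$ it forms a closed curve, which every other member of $\Gamma$ crosses an even number of times. Therefore $\lambda$ crosses no pass at all.

Let $p,q$ be the ends of $\alpha$ and $r,s$ the ends of $\beta$, named so that $p,q,r,s$ occur in this order around $D$. Cut $\gamma$ at the ends of $\lambda$ and reconnect it along the two sides of $\lambda$. This replaces $\alpha,\beta$ by two new passes, one from $q$ to $r$ and one from $s$ to $p$. It splits $\gamma$ into two $Q$-curves $\gamma_1,\gamma_2$, each containing one new pass, and all curves remain disjoint. Take the marking given by induction for the new family. We only need to check (1)--(3) for $\gamma$.

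Let $i$ be the number of turns among $\alpha,\beta$, and $j$ the number of turns among the two new passes. Write $h_k=h(\gamma_k)$. All other passes are unchanged, so
\begin{gather*}
n(\gamma)=n(\gamma_1)+n(\gamma_2),\qquad t(\gamma)=t(\gamma_1)+t(\gamma_2)+i-j,\\
h(\gamma)\ge h_1+h_2-2+i-j.
\end{gather*}
If $D$ is not the disc of a triangle, then $i=j=0$. If it is, then $i+j$ is the number of times the corner changes in the cyclic sequence $p,q,r,s$. Since the links at each corner are consecutive, $i+j\in\{0,2,3\}$. Note that when $i-j$ is even and $n(\gamma)+t(\gamma)$ is odd, one of $\gamma_1,\gamma_2$ has $n+t$ odd, and then $\max\{h_1,h_2\}\ge5$.

\smallskip\noindent\textbf{Case 1.} $i=j$. Here $h(\gamma)\ge h_1+h_2-2\ge\max\{h_1,h_2\}$. If $\gamma$ has a turn, then so does $\gamma_1$ or $\gamma_2$. Thus (1)--(3) hold.

\smallskip\noindent\textbf{Case 2.} $(i,j)=(2,0)$. Here $h(\gamma)\ge h_1+h_2$, which is at least $4$ and at least $\max\{h_1,h_2\}$. Thus (1)--(3) hold.

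\smallskip\noindent\textbf{Case 3.} $(i,j)=(0,2)$. Both new curves have a turn, so $h_1,h_2\ge4$. Then $h(\gamma)\ge h_1+h_2-4\ge\max\{h_1,h_2\}\ge4$, and (1)--(3) hold.

\smallskip\noindent\textbf{Case 4.} $i+j=3$. If $(i,j)=(1,2)$, then both new curves have a turn, and $h(\gamma)\ge4+4-3=5$. If $(i,j)=(2,1)$, then at least one of them has a turn, and $h(\gamma)\ge4+2-1=5$.
\end{proof}

\section{Charging procedure}

Let $R$ be the vertex--face incidence graph of $G$. Its vertex set is $V(G)\cup F(G)$, and $vf$ is an edge when $v$ lies on the boundary of $f$. We draw $R$ in the plane together with $G$. Each face of $R$ is then a quadrangle $ufvg$ that contains one edge $uv$ of $G$, where $f$ and $g$ are the two faces at $uv$. We arrange that the edges of $R$ avoid the bands, and that an edge from a non-triangular face enters a disc once, through the angle lying in that face. Give the edge $vf$ the length
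\[
\ell(vf)=\tfrac12w(v).
\]

Let $T$ be the set of odd faces of $G$, so that $|T|$ is even. A \emph{$T$-join} is a set $J\subseteq E(R)$ such that the vertices of odd degree in $J$ are exactly those in $T$. A \emph{$T$-cut} is a set $\delta(U)$ in $R$ with $|U\cap T|$ odd. Every $T$-join meets every $T$-cut.

\begin{Lemma}[see \cite{FHRV}]\label{le31}
For every $T$-join $J$, there is an odd cycle transversal $X$ of $G$ with $w(X)\le\ell(J)$.
\end{Lemma}

\begin{proof}
Let $X$ be the set of vertices of $G$ incident with an edge of $J$. Each of them is incident with at least two such edges, so $w(X)\le\ell(J)$. Let $C$ be an odd cycle of $G$, and let $U$ consist of the faces and vertices strictly inside $C$. Then $\delta(U)$ is a $T$-cut, and each of its edges has an end on $C$. Hence $X$ meets $C$.
\end{proof}

A \emph{packing} assigns a number $y_K\ge0$ to each $T$-cut $K$ so that $\sum_{K\ni e}y_K\le\ell(e)$ for every edge $e$. Its \emph{value} is $\sum_K y_K$.

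\begin{thm}[Edmonds--Johnson \cite{EJ}]\label{thEJ}
In a connected graph with nonnegative edge lengths and a set $T$ of an even number of vertices, the minimum length of a $T$-join equals the maximum value of a packing of $T$-cuts.
\end{thm}

It therefore suffices to bound the value of a maximum packing in $R$. Among the maximum packings, choose $y$ to minimize $\sum_K y_K|K|$, and subject to this to minimize $\sum y_{\delta(U)}|U||\overline U|$. Here $\overline U=V(R)\setminus U$. A \emph{moat} is a $T$-cut $K$ with $y_K>0$. For a moat $K=\delta(U)$, let $\partial K$ be the set of edges of $G$ that have exactly one of their two faces in $U$. Counting the edges on the faces in $U$ shows that $|\partial K|$ is odd.

\begin{Lemma}\label{le33}
The moats $K$ can be represented by pairwise disjoint simple closed curves $\gamma_K$ such that
\begin{enumerate}[(1)]
\item $\gamma_K$ crosses each edge of $K$ once, and does not otherwise meet $R$;
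\item $\gamma_K$ runs alongside a closed trail of $G$ whose edge set is $\partial K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We begin with the usual uncrossing argument. Every $T$-cut is a disjoint union of minimal cuts, and one of these is a $T$-cut. By the first minimization, every moat $\delta(U)$ is thus a minimal cut. That is, $R[U]$ and $R[\overline U]$ are both connected.

Suppose that $\delta(U)$ and $\delta(W)$ are moats and that all four sets $U\cap W$, $U\cap\overline W$, $\overline U\cap W$, $\overline U\cap\overline W$ are nonempty. After replacing $W$ by $\overline W$ if necessary, $\delta(U\cap W)$ and $\delta(U\cup W)$ are $T$-cuts. Move a small amount from $\delta(U)$ and $\delta(W)$ to these two cuts. The value is unchanged, no edge is used more than before, and the second sum decreases. This is a contradiction.

Fix a vertex of $R$, and write each moat as $\delta(U)$ with $U$ avoiding that vertex. These sets $U$ are connected and form a laminar family. Take a thin neighborhood of each $R[U]$ in the plane, slightly thicker for larger $U$. Since $R[\overline U]$ is connected, it lies in a single face of $R[U]$. Let $\gamma_K$ be the boundary curve of the neighborhood in that face. These curves are disjoint and satisfy (1).

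Consider a quadrangle $ufvg$ of $R$. Its four edges cannot all lie in $K$, since a $u$--$v$ path on one side of the cut would have to meet an $f$--$g$ path on the other. So $\gamma_K$ meets the quadrangle in at most one arc. There is an arc joining an edge at $u$ to an edge at $v$ exactly when $f$ and $g$ are on different sides of the cut, that is, when $uv\in\partial K$. Slide all crossing points along the edges of $R$ toward their ends in $V(G)$, and pull the arcs tight, keeping them disjoint. Then $\gamma_K$ runs once along each edge of $\partial K$ and otherwise stays near the vertices of $G$. This gives (2).
\end{proof}

Call a moat $K$ \emph{trivial} if $\partial K$ contains no link. The triangles are disjoint, so in this case $\partial K$ is a single triangle $\tau$ by Lemma~\ref{le33}(2). Then $K$ separates $\tau$ from all other faces. If $K$ is not trivial, then $\gamma_K$ is a $Q$-curve. Apply Lemma~\ref{le25} to the family of these $Q$-curves, and fix the resulting marking.

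At the node of a triangle there are two kinds of angles. Three of them lie between links at different corners. Each of these is in the face across a side, and we say that it \emph{belongs to} both ends of that side. Every other angle lies between two links at one corner. It belongs only to that corner, and we call it \emph{private}. A corner of degree $d$ has $d-3$ private angles. Call a triangle \emph{bad} if its two marked angles are private angles of the same corner. \emph{Every bad triangle is heavy.} If a triangle is not bad, we can choose two different corners, one for each marked angle, to which these angles belong.

We now place charge on the edges of $R$. To \emph{charge a path} means to add one unit to each of its edges. For a triangle $\tau$, let $w_1\ge w_2\ge w_3$ be the weights of its corners. In the rules, $f$ and $g$ are the faces that contain the two marked angles of the node concerned.

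\begin{enumerate}
\item[(R1)] For each $v\in V_0$, charge the path $fvg$.

\item[(R2)] For each side of each triangle $\tau$, charge the path $\tau uf'$. Here $u$ is an end of the side of smaller weight, and $f'$ is the other face at that side.

\item[(R3)] For each triangle $\tau$ that is not bad, charge the path $fa\tau bg$. Here $a\ne b$ are corners to which the marked angles in $f$ and $g$ belong, respectively.

\item[(R4)] For each bad triangle $\tau$, whose marked angles are private to the corner $a$, charge the path $fag$. In addition:
\begin{enumerate}
\item[(R4.1)] if $w(a)\le2w_3$, put two units on the edge $a\tau$;
\item[(R4.2)] if $w(a)>2w_3$, choose a corner $c$ of weight $w_3$ and a non-triangular face $f'$ at $c$, and charge the path $\tau cf'$ twice.
\end{enumerate}
\end{enumerate}

Let $\mu(e)$ be the total charge on the edge $e$, and let $\mu(K)=\sum_{e\in K}\mu(e)$. We show that every moat receives at least five units.

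\begin{Lemma}\label{le34}
If $K$ is a trivial moat, then $\mu(K)\ge5$.
\end{Lemma}

\begin{proof}
Write $K=\delta(U)$, where a triangle $\tau$ is the only face in $U$. Each of the three paths charged for $\tau$ in (R2) contains an edge of $K$. We need two more units.

If $\tau$ is not bad, then each of the subpaths $fa\tau$ and $\tau bg$ in (R3) contains an edge of $K$. If (R4.2) applies, then the doubly charged path $\tau cf'$ contains an edge of $K$. Suppose that (R4.1) applies. If $a\in U$, then $af,ag\in K$. If $a\notin U$, then $a\tau\in K$, and (R4.1) puts two units on this edge.
\end{proof}

\begin{Lemma}\label{le35}
If $K$ is a moat that is not trivial, then $\mu(K)\ge5$.
\end{Lemma}

\begin{proof}
Put $n=n(\gamma_K)$, $t=t(\gamma_K)$ and $m=m(\gamma_K)$, and let $s$ be the number of sides in $\partial K$. Then $n+s=|\partial K|$ is odd.

For each side in $\partial K$, the path charged in (R2) has its ends on different sides of $K$. So (R2) contributes at least $s$ to $\mu(K)$.

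Next consider a node $x$. The path from $f$ to $g$ charged for $x$ in (R1), (R3) or (R4) crosses $D_x$ from one marked angle to the other. Every pass that separates these angles meets the path. By Lemma~\ref{le33}(1), different passes of $\gamma_K$ meet it in different edges, all of which lie in $K$. So these paths contribute at least $m$ to $\mu(K)$, and hence $\mu(K)\ge m+s$.

By Lemma~\ref{le33}(2), each turn runs along at least one side. A pass that is not a turn runs along no side, or along all three sides of a triangle. In particular $s\ge t$. We now apply Lemma~\ref{le25}.
\begin{itemize}
\item If $s=t$, then $n+t$ is odd, and $m+s=m+t\ge5$.
\item If $s>t\ge1$, then $m+s\ge(m+t)+1\ge5$.
\item If $s>t=0$, then $s\ge3$ and $m\ge2$, so $m+s\ge5$.\qedhere
\end{itemize}
\end{proof}

It remains to add up the charge. By Lemmas~\ref{le34} and~\ref{le35} and the definition of a packing,
\begin{equation}\label{eq1}
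5\sum_K y_K\le\sum_K y_K\,\mu(K)=\sum_{e\in E(R)}\mu(e)\sum_{K\ni e}y_K\le\sum_{e\in E(R)}\mu(e)\,\ell(e).
\end{equation}

A vertex $v\in V_0$ contributes $w(v)$ to the last sum, by (R1). Rule (R2) contributes $w_2+2w_3$ for each triangle. Thus a triangle that is not bad contributes at most
\[
(w_2+2w_3)+(w_1+w_2)\le\tfrac53(w_1+w_2+w_3),
\]
where we used $w_2+w_3\le2w_1$. A bad triangle contributes at most
\[
(w_2+2w_3)+w_1+\min\{w_1,2w_3\}\le\tfrac74w_1+w_2+\tfrac52w_3\le\tfrac74(w_1+w_2+w_3),
\]
where we used $\min\{w_1,2w_3\}\le\frac34w_1+\frac12w_3$ and $w_3\le w_2$. No light triangle is bad, so \eqref{eq1} gives
\[
\sum_K y_K\le\tfrac15\,w(V_0)+\tfrac13\,w(V_1)+\tfrac7{20}\,w(V_2).
\]
By Theorem~\ref{thEJ}, some $T$-join has length at most this bound. Lemma~\ref{le31} turns it into the required odd cycle transversal. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
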